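\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\df}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1.--} {\it #2}\par\smallskip\noindent}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf LOCAL CALIBRATIONS FOR THE MUMFORD--SHAH FUNCTIONAL\\[2mm]
AT CURVED JUNCTIONS IN ANY DIMENSION}

\vspace{.8cm}
\begin{minipage}{12.5cm}
\small
{\bf Abstract.} Consider a function on an open subset of $\R^n$ whose discontinuity set consists, near a point, of the $C^{1,\alpha}$ interfaces between $N\le n+1$ regions in general position. We show that it minimizes the Mumford--Shah functional near that point if and only if it satisfies the Euler conditions and its $N$ limits at the point are distinct. In this case it has a calibration, and it is the unique minimizer, with a quadratic stability estimate. In $\R^3$ the result covers curved triple lines and tetrahedral points. It leads there to a complete description, with no regularity assumption, of the functions that can be calibrated near a discontinuity point.
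\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\R^n$ be open, with $n\ge2$. For $u\in SBV(\Omega)$ and $U\subset\Omega$ open, the homogeneous Mumford--Shah functional \cite{MS} is
\begin{equation}\label{ms}
F(u;U):=\int_U|\nabla u|^2\,dx+\Hm(S_u\cap U).
\end{equation}
Here $S_u$ is the discontinuity set of $u$ and $\nabla u$ is its approximate gradient; we follow the notation of \cite{AFP}. We always assume $F(u;\Omega)<\infty$. If $U$ is bounded and Lipschitz, we call $u$ a {\it Dirichlet minimizer} in $U$ when $F(u;U)\le F(v;U)$ for all $v\in SBV(U)$ having the trace of $u$ on $\df U$.

We say that $u$ has a {\it junction of order $N$} at the origin, $2\le N\le n+1$, if the following holds in a ball $B$ centred at $0$. There are $\alpha>0$ and $f_1,\dots,f_N\in C^{1,\alpha}(B)$, vanishing at $0$, such that $\nabla f_1(0),\dots,\nabla f_N(0)$ are affinely independent and $S_u\cap B$ coincides, up to an $\Hm$-null set, with
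$$K:=B\setminus\bigcup_iA_i,\qquad\text{where } A_i:=\{x\in B: f_i(x)>f_j(x)\ \text{for all }j\ne i\}.$$
Thus $K$ is a hypersurface for $N=2$ and a triple junction for $N=3$. For $N=4$ and $n=3$ it is a diffeomorphic image of the cone over the edges of a tetrahedron. We write $u_i$ for the restriction of $u$ to $A_i$.

If such a function is a Dirichlet minimizer in $B$, variations of the dependent and of the independent variable give the {\it Euler conditions} (see \cite[Section~7.4]{AFP}):
\begin{itemize}
\item for every $i$ and every $\zeta\in C^1_c(B)$,
\begin{equation}\label{E1}
\int_{A_i}\nabla u\cdot\nabla\zeta\,dx=0;
\end{equation}
\item for every $\chi\in C^1_c(B;\R^n)$,
\begin{equation}\label{E2}
\int_B\big(|\nabla u|^2\dive\chi-2\nabla u\cdot D\chi\,\nabla u\big)\,dx+\int_K\dive^K\!\chi\,d\Hm=0 .
\end{equation}
\end{itemize}
In classical terms, $u_i$ is harmonic with zero normal derivative, the mean curvature of each sheet of $K$ equals the jump of $|\nabla u|^2$, and the sheets meet at angles of $2\pi/3$. We shall see in Lemma~\ref{reg-u} that \eqref{E1} makes $u_i$ continuous up to the boundary, so that $u_i(0)$ is defined. We ask whether these conditions imply minimality in a small ball.

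In the plane, Mora and Morini \cite{MM} gave a positive answer when $S_u$ is an analytic curve. Mora \cite{Mora} did so for a triple junction made of three straight segments, assuming that $u_i\in C^2(\ol{A_i})$ and that the values $u_i(0)$ are distinct; she left curved junctions open. Both papers use the calibration method of Alberti, Bouchitt\'e and Dal Maso \cite{ABD}. A second approach, based on the second variation, was introduced in \cite{CMM}, where minimality is obtained among $C^2$-small deformations of a smooth discontinuity set. In the plane it was extended to $L^1$-small perturbations in \cite{BM}, and to small regular deformations of a triple junction in \cite{Cri}. For the area alone, Lawlor and Morgan proved the minimality of the cones over the skeleta of regular simplices \cite{LM1} and the local minimality of curved triple junctions \cite{LM2}. Not every minimizer of \eqref{ms} can be calibrated: see \cite{CP} for the crack-tip.

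Our main result answers the question for junctions of every order and in every dimension. Calibrations are defined in Section~2; as in \cite{ABD,Mora}, they are bounded vector fields.

\begin{thm}\label{main}
Let $n\ge2$ and $2\le N\le n+1$, and let $u$ have a junction of order $N$ at the origin. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $u$ satisfies \eqref{E1} and \eqref{E2} near $0$, and $u_1(0),\dots,u_N(0)$ are pairwise distinct;
\item[\rm(ii)] $u$ has a calibration in a neighbourhood of $0$;
\item[\rm(iii)] $u$ is a Dirichlet minimizer in a neighbourhood of $0$.
\end{itemize}
If they hold, there are $c,r_0>0$ such that
\begin{equation}\label{stab}
F(v;U)-F(u;U)\ge\frac{c}{r^{n+1}}\Big(\int_U\min\{|v-u|,1\}\,dx\Big)^2
\end{equation}
for all $r<r_0$, all Lipschitz open sets $U\Subset B_r$, and all $v\in SBV(U)$ with the trace of $u$ on $\df U$.
\end{thm}

The theorem of \cite{Mora} is contained in the case $n=2$, $N=3$, where now the arcs may be curved and no regularity is required of $u_i$. The case $N=2$, together with the partial regularity theorem \cite[Theorem~8.1]{AFP}, shows that in every dimension a minimizer is calibrated near $\Hm$-almost every point of $S_u$.

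In dimension three, a regularity theorem of Lemenant \cite{Lem} shows that the class of junctions considered here is exactly the right one. We obtain a statement with no assumption on $S_u$.

\begin{thm}\label{three}
Let $n=3$, let $u\in SBV(\Omega)$ have finite energy, and let $0$ belong to the support of the restriction of $\mathcal H^2$ to $S_u$. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $u$ has a calibration in a neighbourhood of $0$;
\item[\rm(2)] $u$ is a Dirichlet minimizer in a neighbourhood of $0$, and $\liminf_{r\to0}r^{-2}\int_{B_r}|\nabla u|^2dx=0$;
\item[\rm(3)] $u$ has a junction of order $2$, $3$ or $4$ at $0$ and satisfies condition {\rm(i)} of Theorem~\ref{main}.
\end{itemize}
\end{thm}

The construction in \cite{Mora} uses reflections and Taylor expansions at the junction. Neither is available here: there is no symmetry, and our bounds for $D^2u_i$ and for the curvature of $K$ blow up where three, respectively four, regions meet. We first extend the normals of $K$ to a field of regular simplices. This is a curved version of the paired calibrations of \cite{LM1}; the idea of extending the normals only up to controlled errors is used for mean curvature flow in \cite{FHLS,HL}. We then cancel the errors by vector fields with prescribed, singular divergence which take values in suitable narrow cones. The cone constraint gives the corrections the right sign in the non-local condition for a calibration, and this replaces the Taylor expansions. From \cite{ABD,MM,Mora} we keep the division of the cylinder into slabs around the graphs of the $u_i$ and transition regions between them.

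Our results do not cover crack fronts, nor the other minimal cones that exist for $n\ge4$. We also do not know whether $C^{1,\alpha}$ can be replaced by $C^1$ in Theorem~\ref{main}.

Section~2 contains the definition of calibration and three auxiliary lemmas. In Section~3 we derive weighted estimates from the Euler conditions, and in Section~4 we extend the functions $u_i$ and the normals. The calibration is built in Section~5, where all its properties except the non-local one are checked. That one is proved in Section~6. Section~7 concludes the proofs.

\section{Preliminary results}

A {\it calibration} for $u$ in an open set $B$ is a bounded vector field $\vp=(\vp^x,\vp^t):B\times\R\to\R^n\times\R$, approximately regular in the sense of \cite[Section~2]{ABD}, such that
\begin{description}
\item[(a)] $\dive\vp=0$ in the sense of distributions;
\item[(b)] $|\vp^x(x,t)|^2\le4\vp^t(x,t)$ for a.e.\ $x$ and every $t$;
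\item[(c)] $\vp^x(x,u(x))=2\nabla u(x)$ and $\vp^t(x,u(x))=|\nabla u(x)|^2$ for a.e.\ $x$;
\item[(d)] $\big|\int_{t_1}^{t_2}\vp^x(x,t)\,dt\big|\le1$ for $\Hm$-a.e.\ $x$ and all $t_1,t_2$;
\item[(e)] $\int_{u^-(x)}^{u^+(x)}\vp^x(x,t)\,dt=\nu_u(x)$ for $\Hm$-a.e.\ $x\in S_u$.
\end{description}
Here $u^-<u^+$ are the traces of $u$ on $S_u$, and $\nu_u$ is the normal pointing towards the side of $u^+$. We need only one fact about approximate regularity. Suppose that a bounded divergence-free field is continuous up to the boundary in each of the regions cut out by finitely many disjoint $C^1$ graphs, and agrees on each graph with one of its two limits. Then its normal components match across the graphs, and it is approximately regular.

\begin{thm}[{\cite[Section~3]{ABD}}]\label{abd}
If $u$ has a calibration in $B$, then $u$ is a Dirichlet minimizer in every Lipschitz open set $U\Subset B$.
\end{thm}

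We shall construct a primitive $\Phi$ of $\vp^x$ with respect to $t$. The next lemma is the calibration inequality written in terms of $\Phi$, with a remainder.

\begin{lm}\label{prim}
Let $\Phi:B\times\R\to\R^n$ be bounded, continuous, and Lipschitz in $t$, with $|\Phi(x,t_2)-\Phi(x,t_1)|\le1$ everywhere. Let $q\in L^1(B)$, let $\psi$ be bounded and continuous on $B\times\R$, and assume that
\begin{equation}\label{HJ}
\dive_x\Phi+\tfrac14|\df_t\Phi|^2+q+\psi\le0
\end{equation}
in distributions. Then, for $U\Subset B$ Lipschitz with outer normal $n_U$ and for $v\in SBV(U)$,
$$F(v;U)\ge\int_{\df U}\Phi(x,v)\cdot n_U\,d\Hm+\int_U\big(q+\psi(x,v)\big)\,dx .$$
\end{lm}

\begin{proof}
Mollification in $(x,t)$ preserves the assumptions, by Jensen's inequality, and the conclusion passes to the limit. So we may assume that $\Phi,q,\psi$ are smooth with bounded derivatives. By the divergence theorem and the chain rule in $SBV$, the boundary integral equals
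$$\int_U\big(\dive_x\Phi(x,v)+\df_t\Phi(x,v)\cdot\nabla v\big)\,dx+\int_{S_v}\big(\Phi(x,v^+)-\Phi(x,v^-)\big)\cdot\nu_v\,d\Hm .$$
Now use $\df_t\Phi\cdot\nabla v\le|\nabla v|^2+\frac14|\df_t\Phi|^2$ and \eqref{HJ}.
\end{proof}

The corrections will be built with the kernel of Sobolev's representation formula in a cone. Let $\Gamma\subset\R^d$ be a narrow open circular cone (a half-line if $d=1$). Choose a smooth $\vartheta\ge0$ on the unit sphere, supported in $\Gamma$ and with integral $1$. We call $\kappa(y):=\vartheta(y/|y|)\,y/|y|^d$ {\it the kernel of $\Gamma$}.

\begin{lm}\label{pot}
Let $E\ge0$ have compact support, and suppose that $\int_{B_s(x)}E\le Ms^{d-1+\beta}$ for all $x,s$ and some $M,\beta>0$. Then $\kappa*E$ is continuous, takes values in $\ol\Gamma$, vanishes outside $\{E>0\}+\Gamma$, and has divergence $E$. If the support of $E$ lies in $B_R(x)$, then for every $\ell>0$
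\begin{equation}\label{potest}
c\,\ell\inf_{B_\ell(x)}E\le|\kappa*E(x)|\le C\sum_{s=R,\,R/2,\,R/4,\dots}s^{1-d}\int_{B_s(x)}E ,
\end{equation}
where $c,C>0$ depend only on $\kappa$.
\end{lm}

\begin{proof}
Polar coordinates give $\dive\kappa=\delta_0$. For the lower bound, take the scalar product with the axis of $\Gamma$. For the upper bound, split the integral into dyadic annuli. The same splitting shows that the contribution of $B_s(x)$ is $O(s^\beta)$ uniformly in $x$, whence the continuity. The other claims hold because $\kappa(y)$ is a nonnegative multiple of $y$ and vanishes for $y\notin\Gamma$.
\end{proof}

Finally, we need a Liouville theorem for orthants.

\begin{lm}\label{liou}
For each compact set $\mathcal A$ of positive definite symmetric matrices there is $\beta_0>0$ with the following property. Let $a\in\mathcal A$, $0\le k\le n$, and $O=\{y_1>0,\dots,y_k>0\}\subset\R^n$. If $v\in H^1_{\rm loc}(\ol O)$ satisfies $\int_Oa\nabla v\cdot\nabla\zeta=0$ for all $\zeta\in C^1_c(\R^n)$, and $\int_{O\cap B_R}|\nabla v|^2\le CR^{n+2\beta}$ for $R\ge1$ and some $\beta<\beta_0$, then $v$ is affine.
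\end{lm}

\begin{proof}
After a linear change of variables, $v$ is harmonic with Neumann conditions in a convex cone. It expands in homogeneous solutions, whose degrees $\gamma\ge0$ are such that $\gamma(\gamma+n-2)$ is a Neumann eigenvalue of the spherical section. For a convex open subset of $\mathbb S^{n-1}$, the first nonzero eigenvalue is at least $n-1$, and eigenfunctions with eigenvalue $n-1$ are restrictions of linear functions \cite[Theorem~9.1]{ACH}. (The cases $n=2$ and $k=0$ are elementary.) The linear solutions form a space of dimension $n-k$, so the $(n-k+1)$-th nonzero eigenvalue exceeds $n-1$. By the min-max formula this eigenvalue is continuous in $a$. Hence all nonaffine homogeneous solutions have degree at least $1+\beta_0$, with $\beta_0>0$ uniform on $\mathcal A$. The growth assumption excludes them.
\end{proof}

\section{Regularity near the junction}

Let $u$ have a junction of order $N$ at $0$. We work near the origin, and we shrink the neighbourhood and the exponent $\alpha\in(0,1)$ when needed. The symbols $\lesssim$, $\approx$, $O(\cdot)$, $c$, $C$ involve positive constants depending only on $u$ and the $f_i$. For $I\subset\{1,\dots,N\}$ set
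$$\mu_i:=\max_kf_k-f_i,\qquad\Sigma_I:=\{\mu_i=0\text{ for all } i\in I\},\qquad T:=\bigcup_{|I|=3}\Sigma_I,\qquad Q:=\bigcup_{|I|=4}\Sigma_I,$$
$$\rho_1:=\min\{\dist(\cdot,T),1\},\qquad\rho_2:=\min\{\dist(\cdot,Q),1\}.$$
Thus $\rho_1\le\rho_2$, and $\rho_2\equiv1$ if $Q$ is empty. The sets $\Sigma_{ij}$ are the {\it sheets} of $K$, and $\nu_{ij}$ denotes the unit normal to $\Sigma_{ij}$ pointing into $A_i$.

For fixed $j$, the functions $f_j-f_i$, $i\ne j$, can be completed to a $C^{1,\alpha}$ chart. In this chart $A_j$ is an orthant, on which these coordinates equal $\mu_i$, and all the $\Sigma_I$ are polyhedral cones. In particular
\begin{equation}\label{dist}
\dist(x,\Sigma_I)\approx\sum_{i\in I}\mu_i(x).
\end{equation}
Hence a ball $B_{c\rho_1(x)}(x)$ meets at most two of the sets $\ol{A_i}$, and a ball $B_{c\rho_2(x)}(x)$ meets at most three.

\begin{lm}\label{reg-u}
If \eqref{E1} holds, then $u_i\in C^{1,\beta}(\ol{A_i})$ near $0$ for some $\beta>0$.
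\end{lm}

\begin{proof}
We use a blow-up argument in the manner of \cite{Sim}. In the chart, after a dilation, $u_i$ becomes a function $v\in H^1(O\cap B_2)$, with $O$ an orthant, such that $\int_Oa\nabla v\cdot\nabla\zeta=0$ for $\zeta\in C^1_c(B_2)$. The matrix $a$ is symmetric, elliptic and $C^\alpha$. Fix $0<\beta<\min\{\alpha,\beta_0\}$, where $\beta_0$ is given by Lemma~\ref{liou} for the closure of the range of $a$. For $y\in\ol O\cap B_1$ and $s\le1$, let $s^{2\beta}D(y,s)^2$ be the mean square deviation of $\nabla v$ from its mean in $O\cap B_s(y)$. By Campanato's criterion it suffices to show that $D$ is bounded.

If it is not, there are $y_l$ and $s_l\to0$ such that $D_l:=D(y_l,s_l)\to\infty$ and $D(y_l,s)\le2D_l$ for $s_l\le s\le1$. Let $m_l$ be the mean of $\nabla v$ in $O\cap B_{s_l}(y_l)$. On $O_l:=(O-y_l)/s_l$ define
$$v_l(y):=\frac{v(y_l+s_ly)-s_l\,m_l\cdot y-c_l}{D_l\,s_l^{1+\beta}},$$
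with $c_l$ such that $v_l$ has zero mean in $O_l\cap B_1$. Summing over dyadic radii gives $|m_l|\lesssim D_l$ and $\int_{O_l\cap B_R}|\nabla v_l|^2\lesssim R^{n+2\beta}$ for $1\le R\le1/s_l$. Moreover
$$\int_{O_l}\big(a(y_l+s_ly)\nabla v_l+b_l+g_l\big)\cdot\nabla\zeta\,dy=0,$$
where $b_l$ is a constant vector and $|g_l(y)|\lesssim s_l^{\alpha-\beta}|y|^\alpha$.

Along a subsequence, $a(y_l)\to a_\infty$, and each face of $O_l$ either converges or goes to infinity. Call $O_\infty$ the limit domain. For a given $\zeta$ and large $l$, only the components of $b_l$ normal to the converging faces contribute to the equation, so we discard the others. The remaining ones are bounded, as one sees by taking $\zeta$ supported near a single face. So we may assume $b_l\to b_\infty$. After small translations, which fix the converging faces, the Rellich theorem and the Caccioppoli inequality give $v_l\to v_\infty$ in $H^1_{\rm loc}(\ol{O_\infty})$. Lemma~\ref{liou} applies to $v_\infty+a_\infty^{-1}b_\infty\cdot y$, so $v_\infty$ is affine. But $\nabla v_\infty$ has mean $0$ and mean square $1$ in $O_\infty\cap B_1$, a contradiction.
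\end{proof}

From here to the end of Section~6 we assume condition (i) of Theorem~\ref{main}, and we take $\alpha\le\beta$. By \eqref{E1},
\begin{equation}\label{neu}
\nabla u_i\cdot\nu_{ij}=0\quad\text{on }\Sigma_{ij}.
\end{equation}
The tensor $|\nabla u_i|^2\Id-2\nabla u_i\otimes\nabla u_i$ is divergence free in $A_i$ and continuous up to the boundary. Therefore \eqref{E2} becomes
$$\int_K\dive^K\!\chi\,d\Hm=\sum_{i<j}\int_{\Sigma_{ij}}H_{ij}\,\chi\cdot\nu_{ij}\,d\Hm,\qquad H_{ij}:=|\nabla u_i|^2-|\nabla u_j|^2\in C^\alpha .$$
By Schauder theory \cite{GT} the sheets are $C^{2,\alpha}$ away from $T$. Integrating by parts on each sheet, we find the curvature equation, and we find that the three conormals add up to zero on $T\setminus Q$. After a rotation by $\pi/2$ in the plane normal to $T$, and by continuity, this reads
\begin{equation}\label{eul}
\dive^K\nu_{ij}=H_{ij}\ \text{ on }\Sigma_{ij}\setminus T,\qquad\nu_{ij}+\nu_{jk}+\nu_{ki}=0\ \text{ on }\Sigma_{ijk}.
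\end{equation}
So, for $x\in\Sigma_I$, the vectors $\nu_{ij}(x)$, $i,j\in I$, are the edge vectors of a regular simplex with unit edges. We fix $p_1,\dots,p_N$ such that $\sum_ip_i=0$ and $p_{ij}:=p_i-p_j=\nu_{ij}(0)$.

The next lemma gives weighted bounds on higher derivatives. Its second half is a quantitative form of the regularity of triple junctions, which for minimal surfaces goes back to \cite{KNS}.

\begin{lm}\label{reg-K}
We have $|D^2u_i|\lesssim\rho_1^{\alpha-1}$ in $A_i$. On $\Sigma_{ij}\setminus T$ the tangential derivatives of the normal satisfy
\begin{equation}\label{nuest}
|\nabla\nu_{ij}|\lesssim\rho_2^{\alpha-1},\qquad|\nabla^2\nu_{ij}|\lesssim\rho_1^{\alpha-1}/\rho_2 .
\end{equation}
\end{lm}

\begin{proof}
In each application of Schauder estimates the ball is reduced by a fixed factor.

{\it Away from $T$.} Let $x_0\in\Sigma_{ij}\setminus T$ and $\rho=c\rho_1(x_0)$, and rescale $B_\rho(x_0)$ to the unit ball. The sheet is the graph over its tangent plane of a function $g$ with $\|g\|_{C^{1,\alpha}}\lesssim\rho^\alpha$. Its mean curvature has $C^\alpha$ norm $O(\rho)$. Hence $\|g\|_{C^{2,\alpha}}\lesssim\rho^\alpha$. Subtract from $u_i$ its affine Taylor polynomial at $x_0$, rescale, and divide by $\rho$. The resulting harmonic function is $O(\rho^\alpha)$ in $C^{1,\alpha}$, and so is its normal derivative $-\nabla u_i(x_0)\cdot(\nu_{ij}-\nu_{ij}(x_0))$. So it is $O(\rho^\alpha)$ in $C^{2,\alpha}$. Together with interior estimates for harmonic functions, this gives the bound on $D^2u_i$. In the original variables it also gives
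\begin{equation}\label{Hest}
|\nabla H_{ij}|+\rho^\alpha[\nabla H_{ij}]_\alpha\lesssim\rho^{\alpha-1}\quad\text{near }x_0 .
\end{equation}
Hence $\|g\|_{C^{3,\alpha}}\lesssim\rho^\alpha$, which proves \eqref{nuest} where $\rho_1\approx\rho_2$.

{\it Near $T$.} Let $x_0\in T\setminus Q$, $\rho=c\rho_2(x_0)$ and $\eps=\rho^\alpha$, with $c$ small. The ball $B_\rho(x_0)$ meets exactly three sheets, which we number by $m=1,2,3$. We rescale it to the unit ball. We choose orthonormal coordinates $(y,z)\in\R^2\times\R^{n-2}$ in which the tangent half-hyperplanes are $\{(s\tau_m,z):s\ge0\}$, with $|\tau_m|=1$ and $\sum\tau_m=0$. Let $n_m$ be the rotation of $\tau_m$ by $\pi/2$.

The $m$-th sheet lies in the zero set of a multiple of some $f_i-f_j$, which differs from $n_m\cdot y$ by $O(\eps)$ in $C^{1,\alpha}$. The map $(\gamma,\theta)\mapsto(n_m\cdot\gamma+\theta)_m$ is an isomorphism of $\R^2\times\R$ onto $\R^3$. By the implicit function theorem there is a unique small $\Theta=(\gamma,\theta)$, depending on $(s,z)$, such that
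\begin{equation}\label{param}
\Psi_m(s,z):=(s\tau_m+\gamma+\theta n_m,\ z)
\end{equation}
lies in the $m$-th zero set for each $m$, and $\|\Theta\|_{C^{1,\alpha}}\lesssim\eps$. By uniqueness, $\theta(0,z)=0$ and $\Psi_m(0,z)\in T$. For $s\ge0$ the map $\Psi_m$ parametrizes the $m$-th sheet. With $a=\tau_m\cdot\gamma$ and $g=n_m\cdot\gamma+\theta$, its Jacobian is
$$\big((1+\df_sa)^2+(\df_sg)^2+|(1+\df_sa)\nabla_zg-\df_sg\,\nabla_za|^2\big)^{1/2}=1+\df_sa+\tfrac12|Dg|^2+O(|D\Theta|^3).$$
So the sum of the three Jacobians is a smooth function
$$J(D\Theta)=3+\tfrac34|D\gamma|^2+\tfrac32|D\theta|^2+O(|D\Theta|^3).$$
By \eqref{eul} there is $b$, with $\|b\|_{C^\alpha}\lesssim\eps$, such that
$$\int_{\{s>0\}}DJ(D\Theta):D\chi=\int_{\{s>0\}}b\cdot\chi$$
for all test functions $\chi$ whose $\theta$-component vanishes on $\{s=0\}$.

A difference quotient $V$ of $\Theta$ in a direction $z_k$ satisfies $\int\mathbf aDV:D\chi=-\int\bar b\cdot\df_{z_k}\chi$. Here $\bar b$ is an average of translates of $b$, and $\mathbf a=D^2J(0)+O(\eps)$ in $C^\alpha$. For $\mathbf a=D^2J(0)$ these are three uncoupled Laplace equations with data in divergence form, with a Dirichlet condition for $\theta$ and conormal conditions for $\gamma$. The $O(\eps)$ part of $\mathbf a$ is absorbed in their Schauder estimates. Hence $\|V\|_{C^{1,\alpha}}\lesssim\eps$, uniformly in the step. Solving the equation for $\df_s^2\Theta$, we conclude that
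\begin{equation}\label{Theta}
\|\Theta\|_{C^{2,\alpha}(\{s\ge0\})}\lesssim\eps .
\end{equation}

We return to the original variables. Take a point $x$ of a sheet with $\rho_1(x)$ small compared with $\rho_2(x)$, and apply \eqref{Theta} at the nearest point $x_0\in T$. Below, $\rho_1,\rho_2$ are evaluated at $x$. In $B_{c\rho_1}(x)$ the sheet is the graph of a function $g$ with $|D^2g|\lesssim\rho_2^{\alpha-1}$ and $[D^2g]_\alpha\lesssim1/\rho_2$. This is the first bound in \eqref{nuest}. Let $g'$ be a first derivative of $g$ minus its affine Taylor polynomial, so that $|g'|\lesssim\rho_1^{1+\alpha}/\rho_2$. Differentiate the curvature equation $a^{kl}(\nabla g)\df_{kl}g=\pm H_{ij}$. By \eqref{Hest}, the scale-invariant $C^\alpha$ norm of $a^{kl}(\nabla g)\df_{kl}g'$ is $O(\rho_1^{\alpha-1}+\rho_2^{2\alpha-2})$. The interior Schauder estimate gives
$$|D^3g|\lesssim\rho_1^{\alpha-1}/\rho_2+\rho_1^{\alpha-1}+\rho_2^{2\alpha-2}\lesssim\rho_1^{\alpha-1}/\rho_2 . \qedhere$$
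\end{proof}

\section{Extension of the functions $u_i$ and of the normals}

We extend $u_i$ from $\ol{A_i}$ by Whitney's operator for $1$-jets \cite[Chapter~VI]{St}, keeping the same name. The extension is $C^{1,\alpha}$, and it is smooth outside $\ol{A_i}$. At $x\notin\ol{A_i}$, its second derivatives are bounded by $C/\mu_i(x)$ times the oscillation of $\nabla u_i$ on $\ol{A_i}\cap B_{C\mu_i(x)}(x)$. This oscillation is always $O(\mu_i^\alpha)$, and by Lemma~\ref{reg-K} it is $O(\mu_i\rho_1^{\alpha-1})$ when $\mu_i\le c\rho_1$. Hence
\begin{equation}\label{uext}
|D^2u_i|\lesssim(\rho_1+\mu_i)^{\alpha-1}\quad\text{outside }\df A_i .
\end{equation}
In particular the distribution $\Delta u_i$ is an integrable function, vanishing in $A_i$.

\begin{lm}\label{frame}
Near $0$ there are vector fields $\xi_1,\dots,\xi_N\in C^\alpha$ such that $\xi_{ij}:=\xi_i-\xi_j$ has length $1$ everywhere and equals $\nu_{ij}$ on $\Sigma_{ij}$, for $i\ne j$. Outside $K$ they are $C^2$, and
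\begin{equation}\label{xiest}
|D\xi_i|\lesssim\rho_2^{\alpha-1},\qquad|D^2\xi_i|\lesssim\rho_1^{\alpha-1}/\rho_2 .
\end{equation}
\end{lm}

\begin{proof}
It suffices to find a $C^\alpha$ field $L$ of $n\times n$ matrices, obeying the bounds \eqref{xiest}, such that $L(0)=\Id$ and
\begin{equation}\label{constr}
Lp_{ij}=\nu_{ij},\qquad L^{\sf T}\nu_{ij}=p_{ij}\qquad\text{on }\Sigma_{ij}.
\end{equation}
Indeed, then $L^{\sf T}Lp_{ij}=p_{ij}$ on $\Sigma_{ij}$, and we can take $\xi_i:=L(L^{\sf T}L)^{-1/2}p_i$, the matrix in front of $p_i$ being orthogonal. Note that the constraints \eqref{constr} are affine in $L$.

For $|I|\ge2$ and $x\in\Sigma_I$ put
$$M_I:=\frac2{|I|}\sum_{i,j\in I,\ i<j}\nu_{ij}(x)\,p_{ij}^{\sf T},\qquad\Pi_I(x)L:=M_I+(\Id-M_IM_I^{\sf T})\,L\,(\Id-M_I^{\sf T}M_I).$$
By \eqref{eul}, $M_I$ is the partial isometry that sends $p_{ij}$ to $\nu_{ij}(x)$ for $i,j\in I$ and vanishes on the orthogonal complement of these $p_{ij}$. So $\Pi_I(x)$ is an affine projection onto the matrices that satisfy \eqref{constr} at $x$ for all $i,j\in I$.

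{\it A H\"older field.} On $\Sigma_{\{1,\dots,N\}}$ set $L_0:=\Pi_{\{1,\dots,N\}}\Id$; then $L_0(0)=\Id$. Suppose that $L_0$ is $C^\alpha$ and satisfies \eqref{constr} on the union of the $\Sigma_I$ with $|I|=k+1$, where $k\ge2$. Extend it to a $C^\alpha$ field near $0$, and apply $\Pi_I$ on each $\Sigma_I$ with $|I|=k$. This does not change $L_0$ on the intersections $\Sigma_I\cap\Sigma_{I'}=\Sigma_{I\cup I'}$. By \eqref{dist} the new field is $C^\alpha$ on the union of these $\Sigma_I$. By induction and a last extension, we get $L_0\in C^\alpha$ near $0$ satisfying \eqref{constr} on all sheets.

{\it Local fields near $T$.} Let $x_0\in\Sigma_I\setminus Q$ with $|I|=3$. We use the rescaled variables of \eqref{param}, with $\eps\approx\rho_2(x_0)^\alpha$. Let $\nu_m(s,z)$ be the normal to the $m$-th sheet at $\Psi_m(s,z)$. By \eqref{nuest} and \eqref{Theta}, the functions $g_m=\nu_m$ satisfy
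\begin{equation}\label{class}
|Dg_m|+[Dg_m]_\alpha\lesssim\eps,\qquad|D^2g_m|\lesssim\eps s^{\alpha-1}.
\end{equation}
Insert the vectors $\nu_m(s,z)$ in the polynomial formulas for $\Pi_I$ and for the projection $\Pi_m$ associated with the $m$-th sheet, and set $L_m(s,z):=\Pi_m\Pi_IL_0(x_0)$. Then $L_m$ satisfies \eqref{class}, and it satisfies the constraint of the $m$-th sheet at $\Psi_m(s,z)$. Moreover $L_m(0,z)$ does not depend on $m$, and $L_m(0,0)=L_0(x_0)$.

Given three functions $g_m$ that satisfy \eqref{class} and agree for $s=0$, we interpolate them by
$$\hat g(a\tau_m+b\tau_{m'},z):=\frac{a\,g_m(s,z)+b\,g_{m'}(s,z)}{s},\qquad a,b\ge0,\quad s=a+b .$$
The difference $d=g_m-g_{m'}$ vanishes for $s=0$. So $|d|\lesssim\eps s$, $|\nabla_zd|\lesssim\eps s^\alpha$ and $|s\df_sd-d|\lesssim\eps s^{1+\alpha}$. It follows that $|D(d/s)|\lesssim\eps s^{\alpha-1}$ and $|D^2(d/s)|\lesssim\eps s^{\alpha-2}$. Since $\hat g=g_{m'}+a\,d/s$, the function $\hat g$ is continuous, and in each of the three sectors
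$$|D\hat g|\lesssim\eps,\qquad|D^2\hat g|\lesssim\eps s^{\alpha-1}.$$
Applying this to $\Psi_m(s,z)-(s\tau_m,z)$, we see that $\hat\Psi$ is a small Lipschitz perturbation of the identity. It maps the three flat sectors onto the three regions $A_i$, $i\in I$, and $s$ is comparable to the rescaled distance from $T$. Applying it also to $L_m$, we obtain a continuous field $L':=\hat L\circ\hat\Psi^{-1}$ satisfying \eqref{constr}. In the original variables, $L'$ is defined in $B_{c\rho_2(x_0)}(x_0)$, and
\begin{equation}\label{local}
|L'-L_0|\lesssim\rho_2^\alpha,\qquad|DL'|\lesssim\rho_2^{\alpha-1},\qquad|D^2L'|\lesssim\rho_1^{\alpha-1}/\rho_2\qquad\text{outside }K .
\end{equation}

{\it Local fields away from $T$.} Consider a ball of radius $c\rho_1(x_0)$ around a point $x_0$ with $\rho_1(x_0)\approx\rho_2(x_0)$. If $x_0\in\Sigma_{ij}$, take $L'(x):=\Pi_{ij}(\pi(x))L_0(x_0)$, where $\pi$ is the projection onto the sheet along $\nu_{ij}(x_0)$. If the ball does not meet $K$, take $L':=L_0(x_0)$. In both cases \eqref{constr} and \eqref{local} hold, by \eqref{nuest}.

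{\it Gluing.} If $Q$ is empty, the local field centred at $0$ is the required $L$. Otherwise $0\in Q$. Take a Whitney partition of unity $(\zeta_l)$ of the complement of $Q$, with $|D^k\zeta_l|\lesssim\rho_2^{-k}$. We choose it so fine that the support of each $\zeta_l$ lies in the domain of a local field $L'_l$. Set $L:=\sum_l\zeta_lL'_l$ outside $Q$ and $L:=L_0$ on $Q$. Then \eqref{constr} holds. Since $\sum_l\zeta_l=1$, and overlapping local fields differ by $O(\rho_2^\alpha)$, the field $L$ satisfies \eqref{local} too. The first two bounds in \eqref{local} imply $L\in C^\alpha$.
\end{proof}

The fields $\xi_i$ belong to $W^{1,1}$. We introduce the integrable functions
$$q_i:=|\nabla u_i|^2-\dive\xi_i,\qquad q:=q_j\ \text{ in }A_j .$$
The difference $q-q_i$ is the main error to be corrected in the next section.

\begin{lm}\label{error}
Outside $K$ we have $|q-q_i|\lesssim\mu_i\,\rho_1^{\alpha-1}/(\rho_2+\mu_i)$.
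\end{lm}

\begin{proof}
Let $x\in A_j$ with $j\ne i$. If $\mu_i(x)\ge c\rho_2(x)$, it is enough to note that $|q_i|+|q_j|\lesssim\rho_2^{\alpha-1}\le\rho_1^{\alpha-1}$.

Suppose $\mu_i(x)<c\rho_2(x)$. In the chart where $A_j$ is an orthant, multiply the coordinate $\mu_i$ of $x$ by $\lambda\in[0,1]$ and keep the others fixed. This gives a path $x_\lambda$, with speed $O(\mu_i(x))$, from a point $x_0\in\Sigma_{ij}\setminus T$ to $x_1=x$. Along it $\rho_2\approx\rho_2(x)$, and $\rho_1(x_\lambda)\gtrsim\lambda\rho_1(x)$ by \eqref{dist}.

Near $x_0$ the field $\xi_{ij}$ is $C^1$ in $\ol{A_j}$. It has unit length and equals $\nu_{ij}$ on the sheet, so there $\dive\xi_{ij}=\dive^K\nu_{ij}$. By \eqref{eul}, $(q_i-q_j)(x_\lambda)\to0$ as $\lambda\to0$. By \eqref{uext} and \eqref{xiest}, $|\nabla(q_i-q_j)|\lesssim\rho_1^{\alpha-1}/\rho_2$ in $A_j$. Hence
$$|q_i-q_j|(x)\lesssim\frac{\mu_i(x)}{\rho_2(x)}\int_0^1\big(\lambda\rho_1(x)\big)^{\alpha-1}d\lambda\lesssim\frac{\mu_i(x)\rho_1(x)^{\alpha-1}}{\rho_2(x)} . \qedhere$$
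\end{proof}

\section{Construction of the calibration}

We number the regions so that $u_1(0)<\dots<u_N(0)$. The calibration will be defined in $B_r\times\R$, and it depends on a parameter $\eta>0$. We choose first $\eta$ small, and then $r$ so small that
$$\Lambda:=\eta\,r^{-\alpha}$$
is large. In this section and the next, {\it the implicit constants do not depend on $\eta$ and $r$}.

From now on we replace $\rho_k$ by $\min\{\rho_k,r\}$. This only weakens \eqref{uext}, \eqref{xiest} and Lemma~\ref{error}. For $k=1,2$ and $s\ge0$ put
$$\omega_k(x,s):=s\,(\rho_k(x)+s)^{\alpha-1}.$$
These functions are increasing and subadditive in $s$, and $\omega_2\le\omega_1\le s^\alpha$. We often omit the argument $x$. Using the derivative bounds if $|x-y|\le\rho_k(x)/2$ and the H\"older bounds otherwise, we get
\begin{equation}\label{mod}
|\nabla u_i(x)-\nabla u_i(y)|\lesssim\omega_1(x,|x-y|),\qquad|\xi_i(x)-\xi_i(y)|\lesssim\omega_2(x,|x-y|).
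\end{equation}

For $\ell\le s\lesssim r$, the set $T\cap B_s(x)$ can be covered by $C(s/\ell)^{n-2}$ balls of radius $\ell$, and $Q\cap B_s(x)$ by $C(s/\ell)^{n-3}$ such balls. Summing over the regions where $\rho_1\approx\ell$, with $\ell$ dyadic, gives
\begin{equation}\label{vol}
\int_{B_s(x)}\rho_1^{\alpha-2}\lesssim s^{n-2+\alpha},\qquad\int_{B_s(x)}\rho_1^{\alpha-1}\lesssim s^{n-1+\alpha}.
\end{equation}
If $M$ is a graph with Lipschitz constant at most $C$, we also have
\begin{equation}\label{surf}
\int_{M\cap B_s(x)}\rho_1^{\alpha-1}\,d\Hm\lesssim s^{n-2+\alpha},\qquad\int_{M\cap B_s(x)}\frac{\rho_1^{\alpha-1}}{\rho_2}\,d\Hm\lesssim s^{n-3+\alpha}.
\end{equation}
The first bound is proved like \eqref{vol}. The second follows from the first: the region where $\rho_2\approx\ell$ contributes at most $C(s/\ell)^{n-3}\ell^{-1}\ell^{n-2+\alpha}=Cs^{n-3}\ell^\alpha$, and the region where $\rho_2\gtrsim s$ contributes at most $Cs^{n-3+\alpha}$.

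Let $e_i:=p_i/|p_i|$. For $k\ne i$ we have $e_i\cdot p_{ik}=\sqrt{N/(2N-2)}>1/\sqrt2$. We can therefore fix a narrow cone $\Gamma_i$ around $e_i$ such that, near $0$,
\begin{equation}\label{cone}
v\cdot\xi_{ik}\ge\tfrac12|v|,\qquad v\cdot\nabla(f_i-f_k)\ge c|v|\qquad\text{for }v\in\ol{\Gamma_i},\ k\ne i .
\end{equation}
Let $\kappa_i$ be the kernel of $\Gamma_i$. Set
$$h_i(x):=\min\{s\ge0:x+se_i\in\ol{A_i}\},\qquad W_i:=\frac{h_i\,\rho_1^{\alpha-1}}{\rho_2+h_i},$$
with $W_i=0$ on $\ol{A_i}$. By \eqref{cone}, $h_i$ is Lipschitz and $h_i\approx\mu_i$. So Lemma~\ref{error} says that $|q-q_i|\lesssim W_i$.

Near the graph of $u_i$, the primitive $\Phi$ will be $\xi_i$ plus four corrections. The first one gives condition (c).

\step{1}{There is a continuous divergence-free field $\sigma_i$ in $B_{2r}$ such that
\begin{equation}\label{sigma}
|\sigma_i-\nabla u_i|\lesssim\omega_1(h_i),\qquad|\sigma_i\cdot\xi_{ik}|\lesssim\omega_1(h_i)+\omega_1(h_k)\quad\text{for }k\ne i .
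\end{equation}}
Define
$$\sigma_i(x):=\nabla u_i(x)+e_i\int_0^{h_i(x)}\Delta u_i(x+se_i)\,ds .$$
The derivative of the integral along $e_i$ is $-\Delta u_i$, so $\dive\sigma_i=0$. By \eqref{uext} the integrand is $O((h_i(x)-s)^{\alpha-1})$, and it is $O(\rho_1(x)^{\alpha-1})$ if $h_i(x)\le\rho_1(x)/2$. This gives the continuity and the first bound. By \eqref{neu} the function $\nabla u_i\cdot\xi_{ik}$ vanishes on $\Sigma_{ik}$, and by \eqref{dist} the distance from $\Sigma_{ik}$ is $O(h_i+h_k)$. The second bound now follows from \eqref{mod}.

\medskip
The second correction has a large positive divergence. It is tangent to the translates of $\df A_i$, so it costs only a quadratic error in condition (d).

\step{2}{There is a continuous field $X_i$ in $B_r$ such that
\begin{equation}\label{X}
\dive X_i=\Lambda W_i,\qquad|X_i|\lesssim\Lambda\,\omega_2(h_i),\qquad X_i\cdot\xi_{ik}\ge-C\Lambda\,\omega_2(h_i)^2\quad\text{for }k\ne i .
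\end{equation}}
Fix $i$ and use coordinates $x=(x',x_n)$ in which $e_i$ is the last basis vector. Let $B'_r$ be the ball of radius $r$ in $\R^{n-1}$. For $j\ne i$ the hypersurface $\{f_i=f_j\}$ is the graph of a $C^1$ function $g_j$. With $g:=\max_{j\ne i}g_j$ we have $A_i=\{x_n>g(x')\}$ and $h_i=(g(x')-x_n)^+$. The open sets
$$\Omega_j:=\{x'\in B'_r:\ g_j(x')>g_k(x')\text{ for all }k\ne i,j\}$$
are disjoint and cover almost all of $B'_r$.

Choose a vector $\tau\ne0$ with $\tau\cdot p_{ij}=0$ and $\tau\cdot p_{ik}>0$ for $k\ne i,j$. For $N\ge3$ one can take $\tau=p_i+p_j$. This vector is tangent at $0$ to the graph of $g_j$. Let $\Gamma'_j\subset\R^{n-1}$ be a narrow cone around its projection $\tau'$, and let $\kappa'_j$ be its kernel. By continuity, for $v'\in\ol{\Gamma'_j}$, $x\in B_r$ and $k\ne i,j$,
\begin{equation}\label{tang}
\big(v',\,v'\cdot\nabla g_j(x')\big)\cdot\xi_{ik}(x)\ge0,\qquad v'\cdot\nabla(g_j-g_k)(x')\ge0 .
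\end{equation}
For $s>0$ define, by convolution in $\R^{n-1}$,
$$V_j(\cdot,s):=\kappa'_j*\big[\Lambda\,1_{\Omega_j}\,W_i(\,\cdot\,,g(\cdot)-s)\big],$$
and set $V_j:=0$ for $s\le0$. By \eqref{surf}, Lemma~\ref{pot} applies. By the second inequality in \eqref{tang}, $V_j(\cdot,s)$ vanishes in $B'_r\setminus\Omega_j$.

Let $x=(x',g(x')-s)$ with $0<s\lesssim r$, and put $\varrho=\rho_2(x)+s$. We apply \eqref{potest} with $d=n-1$. For radii $\ell\le c\varrho$ we use $\rho_2+s\approx\varrho$ and the first bound in \eqref{surf}. For larger radii we use the second bound. This gives, with $\ell$ dyadic,
$$|V_j(x',s)|\lesssim\Lambda s\Big(\sum_{\ell\le c\varrho}\frac{\ell^\alpha}{\varrho}+\sum_{\ell>c\varrho}\ell^{\alpha-1}\Big)\lesssim\Lambda s\varrho^{\alpha-1}=\Lambda\,\omega_2(x,s).$$
In particular $V_j$ is continuous at $s=0$. It is jointly continuous for $s>0$ as well. Indeed, replacing $\rho_1$ by $\rho_1+\delta$ gives continuous fields. They converge locally uniformly as $\delta\to0$, because $0\le\rho_1^{\alpha-1}-(\rho_1+\delta)^{\alpha-1}\lesssim\delta^{\alpha/2}\rho_1^{\alpha/2-1}$ and \eqref{surf} also holds with $\alpha/2$.

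Now set $X_i:=\sum_{j\ne i}X_{ij}$, where
$$X_{ij}(x):=\big(V_j,\ V_j\cdot\nabla g_j(x')\big),\qquad V_j=V_j(x',g_j(x')-x_n).$$
The field $X_{ij}$ is the image of $(V_j,0)$ under the volume-preserving $C^1$ map $(x',s)\mapsto(x',g_j(x')-s)$. So $\dive X_{ij}=\Lambda1_{\Omega_j}(x')W_i$, and the first two claims in \eqref{X} follow.

If $X_i(x)\ne0$, then $x'\in\Omega_j$ for exactly one $j$, and $X_i(x)=X_{ij}(x)$. For $k\ne j$ the last claim follows from \eqref{tang}. For $k=j$, note that $X_i(x)$ is tangent to $\Sigma_{ij}$ at the point $\bar x=x+h_i(x)e_i$. So by \eqref{mod}
$$|X_i(x)\cdot\xi_{ij}(x)|\le|X_i(x)|\,|\xi_{ij}(x)-\xi_{ij}(\bar x)|\lesssim\Lambda\,\omega_2(h_i)^2 .$$

\medskip
The divergence of $X_i$ is much larger than the errors we have to cancel. The third correction removes the surplus and converts it into room in condition (d).

\step{3}{There is a continuous field $Y_i:B_r\to\ol{\Gamma_i}$, vanishing on $\ol{A_i}$, such that
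\begin{equation}\label{XY}
\dive(X_i+Y_i)=q-q_i+2|\sigma_i-\nabla u_i|^2+\eta^2h_i/r^2,
\end{equation}
\begin{equation}\label{Y}
|Y_i|\lesssim\eta,\qquad\Lambda h_i\,\omega_1(h_i)\lesssim|Y_i|,\qquad\Lambda^2\omega_2(h_i)^2\lesssim\eta|Y_i| .
\end{equation}}
In $B_{2r}$ let $E_i$ be $\Lambda W_i$ minus the right-hand side of \eqref{XY}, and let $E_i=0$ elsewhere. In $B_{2r}$ we have
$$|q-q_i|\lesssim W_i,\qquad\omega_1(h_i)^2\le h_i^{1+\alpha}\rho_1^{\alpha-1}\lesssim W_i,\qquad h_i/r^2\lesssim r^{-\alpha}W_i .$$
So $|E_i-\Lambda W_i|\lesssim(\Lambda^{-1}+\eta)\Lambda W_i$, and hence $\frac12\Lambda W_i\le E_i\le2\Lambda W_i$ a.e.\ in $B_{2r}$. Define
$$Y_i(x):=\int\kappa_i(y-x)E_i(y)\,dy .$$
Then $-Y_i$ is the field of Lemma~\ref{pot} for the cone $-\Gamma_i$. The lemma applies by \eqref{vol}, since $W_i\le\rho_1^{\alpha-1}$. It gives $\dive Y_i=-E_i$, which is \eqref{XY}, and $|Y_i|\lesssim\Lambda r^\alpha=\eta$. If $x\in\ol{A_i}$, then $(x+\Gamma_i)\cap B_{2r}\subset A_i$ by \eqref{cone}, so $Y_i(x)=0$. For $x\notin\ol{A_i}$, the lower bound in \eqref{potest} with $\ell=ch_i(x)$ gives
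$$|Y_i|\gtrsim\Lambda\,\frac{h_i\,\omega_1(h_i)}{\rho_2+h_i}.$$
This implies the rest of \eqref{Y}, because $\rho_2+h_i\lesssim r$ and $\omega_2(h_i)^2\le h_i\,\omega_1(h_i)(\rho_2+h_i)^{\alpha-1}$.

\medskip
The last correction depends on the height $w$ above the graph of $u_i$. It plays the role that the fields of harmonic functions play in \cite{MM,Mora}.

\step{4}{There is a field $Z_i:B_r\times[-\sqrt r,\sqrt r]\to\ol{\Gamma_i}$ such that $Z_i$, $\df_wZ_i$, $\dive_xZ_i$ are bounded, continuous and vanish for $w=0$, and
\begin{equation}\label{Z}
\Lambda|w|\,\omega_1(|w|)\lesssim|Z_i|\lesssim\eta,\qquad|\df_wZ_i|^2\le\dive_xZ_i,\qquad\dive_xZ_i\ge\frac{\eta w^2}{4r^2}.
\end{equation}}
For $w\ne0$ define
$$Z_i(x,w):=\Lambda w^2\int_{B_{2r}}\kappa_i(x-y)\big(\rho_1(y)+\sqrt r\,|w|\big)^{\alpha-2}dy ,$$
and set $Z_i(x,0):=0$. Put $\varrho=\rho_1(x)+\sqrt r|w|\le2r$. We use \eqref{potest}. In balls of radius $\ell\le\varrho/2$ around $x$ the density is comparable to $\varrho^{\alpha-2}$. For larger radii we use the first bound in \eqref{vol}. Differentiating the density in $w$ costs at most a factor $C/|w|$. We obtain
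$$\dive_xZ_i=\Lambda w^2\varrho^{\alpha-2},\qquad|Z_i|\approx\Lambda w^2\varrho^{\alpha-1},\qquad|\df_wZ_i|\lesssim\Lambda|w|\varrho^{\alpha-1}.$$
Since $\varrho\ge\sqrt r|w|$, these quantities are bounded and tend to zero uniformly as $w\to0$. For the same reason $|Z_i|\lesssim\Lambda r^{(\alpha-1)/2}|w|^{1+\alpha}\le\eta$. The lower bound for $|Z_i|$ follows from $\varrho\le\rho_1+|w|$. Finally, $\varrho\le2r$ gives the last bound in \eqref{Z}, and also $|\df_wZ_i|^2\lesssim\Lambda\varrho^\alpha\dive_xZ_i\lesssim\eta\dive_xZ_i$.

\medskip
We can now define the calibration. For small $r$ the slabs
$$G_i:=\{(x,t)\in B_r\times\R:\ |t-u_i(x)|\le\sqrt r\}$$
are at mutual distance at least $c$. In $G_i$ we set
\begin{equation}\label{Phi}
\Phi(x,t):=\xi_i(x)+P_i(x,t-u_i(x)),\qquad P_i(x,w):=2w\,\sigma_i(x)-X_i(x)-Y_i(x)-Z_i(x,w).
\end{equation}
We extend $\Phi$ continuously to $B_r\times\R$, making it affine in $t$ between consecutive slabs and independent of $t$ below $G_1$ and above $G_N$. Then we put
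$$\vp^x:=\df_t\Phi,\qquad\vp^t:=-q-\dive_x\Phi .$$
Condition (a) holds by definition. Since $\Phi$ is continuous, $\dive_x\Phi$ has no singular part on the boundaries of the slabs, so $\vp$ can be computed in each region separately.

In $G_i$ we use $\dive\xi_i=|\nabla u_i|^2-q_i$, $\dive\sigma_i=0$ and \eqref{XY}. With $w=t-u_i(x)$ we find
\begin{equation}\label{phiG}
\vp^x=2\sigma_i-\df_wZ_i,\qquad
\vp^t=2|\sigma_i-\nabla u_i|^2+\frac{\eta^2h_i}{r^2}+\dive_xZ_i+\vp^x\cdot\nabla u_i-|\nabla u_i|^2 .
\end{equation}
All the unbounded terms have cancelled, and $\vp$ is bounded and continuous in $G_i$. By \eqref{Z}, for $\eta\le1/8$,
\begin{align*}
\vp^t-\tfrac14|\vp^x|^2&=2|\sigma_i-\nabla u_i|^2+\frac{\eta^2h_i}{r^2}+\dive_xZ_i-\big|\sigma_i-\nabla u_i-\tfrac12\df_wZ_i\big|^2\\
&\ge\frac{\eta^2h_i}{r^2}+\frac12\dive_xZ_i\ \ge\ \frac{\eta^2}{r^2}\,(h_i+w^2).
\end{align*}

Let $\Phi_i^\pm(x):=\xi_i(x)+P_i(x,\pm\sqrt r)$ be the values of $\Phi$ on the two faces of $G_i$. The same computation shows that $-q-\dive\Phi_i^\pm$ is bounded and continuous, and that
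$$-q-\dive\Phi_i^\pm\ge\dive_xZ_i(x,\pm\sqrt r)-|\nabla u_i|^2\ge\frac{\eta}{4r}-C .$$
Between $G_i$ and $G_{i+1}$ we have $\Phi=(1-\lambda)\Phi_i^++\lambda\Phi_{i+1}^-$, where $\lambda(x,t)\in[0,1]$ is $C^1$ with gradient $O(1)$. Also $|\Phi_i^\pm|\lesssim1$. So in each region outside the slabs, $\vp$ is bounded and continuous up to the boundary, with $|\vp^x|\lesssim1$ and $\vp^t\ge\eta/(4r)-C$. For small $r$ we conclude that, in all of $B_r\times\R$,
\begin{equation}\label{strict}
\vp^t-\tfrac14|\vp^x|^2\ \ge\ \psi(x,t):=\frac{\eta^2}{r^2}\min\Big\{r,\ \min_i\big(h_i(x)+(t-u_i(x))^2\big)\Big\}.
\end{equation}
Thus $\vp$ is approximately regular and satisfies (b).

On $\ol{A_i}$ we have $h_i=0$, $\sigma_i=\nabla u_i$ and $X_i=Y_i=0$. So \eqref{phiG} with $w=0$ gives (c), and
\begin{equation}\label{graph}
\Phi(x,u_i(x))=\xi_i(x)\quad\text{for }x\in\ol{A_i}.
\end{equation}
On $\Sigma_{ij}\setminus T$ with $i>j$ we have $u^+=u_i$, $u^-=u_j$ and $\nu_u=\nu_{ij}=\xi_i-\xi_j$. Hence \eqref{graph} gives (e).

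\section{Proof of condition (d)}

Fix $x\in B_r$. We must show that the curve $t\mapsto\Phi(x,t)$ has diameter at most $1$. The main case is the following.

\step{5}{If $i\ne k$, $(x,t_1)\in G_i$ and $(x,t_2)\in G_k$, then $|\Phi(x,t_1)-\Phi(x,t_2)|\le1$.}
Let $w_i=t_1-u_i(x)$ and $w_k=t_2-u_k(x)$. We evaluate $P_i,Z_i$ at $(x,w_i)$ and $P_k,Z_k$ at $(x,w_k)$. Since $|\xi_{ik}|=1$,
\begin{equation}\label{square}
|\Phi(x,t_1)-\Phi(x,t_2)|^2\le1+2\big(\xi_{ik}\cdot P_i+|P_i|^2\big)+2\big(\xi_{ki}\cdot P_k+|P_k|^2\big).
\end{equation}
Set $m_i:=|Y_i|+|Z_i|$, and define $m_k$ in the same way. As $Y_i,Z_i\in\ol{\Gamma_i}$, \eqref{cone} gives
$$-\xi_{ik}\cdot(Y_i+Z_i)\le-\tfrac12m_i .$$
All the other terms are small compared with $m_i+m_k$. By \eqref{X}, \eqref{Y} and \eqref{Z},
$$(-\xi_{ik}\cdot X_i)^++|X_i|^2\lesssim\Lambda^2\omega_2(h_i)^2\lesssim\eta m_i,\qquad|Y_i|^2+|Z_i|^2\lesssim\eta m_i,$$
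$$|w_i\sigma_i|^2\lesssim|w_i|\,\omega_1(|w_i|)\lesssim\Lambda^{-1}m_i .$$
Since $\omega_1$ is increasing, $a\,\omega_1(b)\le a\,\omega_1(a)+b\,\omega_1(b)$ for $a,b\ge0$. So by \eqref{sigma}, \eqref{Y} and \eqref{Z},
$$|w_i\,\sigma_i\cdot\xi_{ik}|\lesssim|w_i|\,\omega_1(|w_i|)+h_i\,\omega_1(h_i)+h_k\,\omega_1(h_k)\lesssim\Lambda^{-1}(m_i+m_k).$$
Altogether
$$\xi_{ik}\cdot P_i+|P_i|^2\le-\tfrac12m_i+C(\eta+\Lambda^{-1})(m_i+m_k),$$
and the same holds with $i$ and $k$ exchanged. If $\eta$ is small and $\Lambda$ is large, the sum of the two right-hand sides is nonpositive. By \eqref{square}, the step is proved.

\medskip\noindent{\sc Conclusion.--}
By Steps 1--4, $|P_i|\lesssim\sqrt r+\eta$. So the inequality of Step~5 also holds when both points lie in the same slab. Thus the values taken by $\Phi(x,\cdot)$ in the slabs form a set of diameter at most $1$. All its other values lie in the convex hull of this set, which has the same diameter. This proves (d), and $\vp$ is a calibration for $u$ in $B_r$. \hfill$\Box$

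\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
We have just proved that (i) implies (ii). By Theorem~\ref{abd}, (ii) implies (iii).

Assume (iii). Then the Euler conditions hold near $0$, and $\nabla u$ is bounded there by Lemma~\ref{reg-u}. Suppose that $u_i(0)=u_j(0)$ for some $i\ne j$. For small $s$, there is a ball $B'\subset B_s$ of radius $cs$, centred on $\Sigma_{ij}$, which meets no $\ol{A_k}$ with $k\ne i,j$. In $B'$ we have $|u-u_i(0)|\lesssim s$. Take $\zeta\in C^1_c(B';[0,1])$ equal to $1$ on the concentric ball of half the radius, with $|\nabla\zeta|\lesssim1/s$. The competitor $u+\zeta\,(u_i(0)-u)$ increases the Dirichlet integral by at most $Cs^n$, and decreases the area of the discontinuity set by at least $cs^{n-1}$. For small $s$ this contradicts (iii). So (i) holds.

It remains to prove \eqref{stab}. Now $\eta$ is fixed, and constants may depend on it. Inequality \eqref{strict} is \eqref{HJ}, so Lemma~\ref{prim} applies in $B_r$. By \eqref{graph}, $\Phi(x,u(x))=\sum_j1_{A_j}\xi_j$ a.e. This is a $BV$ field, and the divergence theorem gives
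$$\int_{\df U}\Phi(x,u)\cdot n_U\,d\Hm=\sum_j\int_{A_j\cap U}\dive\xi_j\,dx+\Hm(K\cap U)=F(u;U)-\int_Uq\,dx .$$
Since $v$ and $u$ have the same trace, Lemma~\ref{prim} yields
$$\delta:=F(v;U)-F(u;U)\ge\int_U\psi(x,v(x))\,dx .$$
Split $U$ into sets $U_0,U_1,\dots,U_N$, according to whether the minimum in $\psi(x,v(x))$ is attained by $r$ or by the term of index $i$. Then
$$r|U_0|+\sum_{i=1}^N\int_{U_i}\big(h_i+(v-u_i)^2\big)\,dx\lesssim r^2\delta .$$
As $|U|\lesssim r^n$, we get $|U_0|^2\lesssim r^{n+1}\delta$ and $(\int_{U_i}|v-u_i|)^2\lesssim r^{n+2}\delta$. For every $s>0$ we have $|B_r\cap\{0<h_i<s\}|\lesssim r^{n-1}s$, and so $|U_i\setminus A_i|\lesssim r^{n-1}s+r^2\delta/s$. Optimizing in $s$ gives $|U_i\setminus A_i|^2\lesssim r^{n+1}\delta$. Finally,
$$\int_U\min\{|v-u|,1\}\,dx\le|U_0|+\sum_{i=1}^N\Big(|U_i\setminus A_i|+\int_{U_i}|v-u_i|\,dx\Big),$$
and \eqref{stab} follows.
\end{proof}

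\begin{proof}[Proof of Theorem~\ref{three}]
By Theorem~\ref{main}, (3) implies (1). If (1) holds, then $u$ is a minimizer near $0$ by Theorem~\ref{abd}, and $\nabla u$ is bounded by (c). This gives (2).

Assume (2), and let $K$ be the support of the restriction of $\mathcal H^2$ to $S_u$. By \cite{DCL}, near $0$ the sets $K$ and $S_u$ differ by an $\mathcal H^2$-null set, and $(u,K)$ is a reduced minimizer of the strong formulation of \eqref{ms}. We use the following result of \cite{Lem} (it is the second of the two regularity theorems stated in the introduction of that paper). There are absolute constants $\eps_0,c>0$ such that, if $(u,K)$ is a reduced minimizer in an open subset of $\R^3$ containing $B_r(x)$, with $x\in K$ and $r^{-2}\int_{B_r(x)}|\nabla u|^2\le\eps_0$, then in $B_{cr}(x)$ the set $K$ is the image of a minimal cone under a $C^{1,\alpha}$ diffeomorphism. The cone is a plane, a union of three half-planes meeting at equal angles, or the cone over the edges of a regular tetrahedron.

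By (2), this applies at $x=0$ for some small $r$. Near each of its points, such a cone is the set where the maximum of $2$, $3$ or $4$ affine functions is attained at least twice; these functions vanish at the point and have affinely independent gradients. Composing them with the inverse diffeomorphism, we see that $u$ has a junction of order $2$, $3$ or $4$ at $0$. The implication from (iii) to (i) in Theorem~\ref{main} now gives (3).
\end{proof}

\end{document}
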